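# Cofibrantly generated model categories need not have combinatorial models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct, in ZFC, a cofibrantly generated model category that is not Quillen equivalent to any combinatorial model category. All its objects are small, and it has six generating cofibrations. This settles a problem of Raptis and Rosický, and we also answer their two related questions. The example consists of the algebraically fibrant objects of an algebraic weak factorisation system generated by a large category of maps. From a proper class of measurable cardinals we also obtain a stable counterexample. In the other direction, we prove in ZFC that every finitely generated model category has a combinatorial model.

## 1. Introduction

A model category is *cofibrantly generated* if its trivial fibrations and its fibrations are the classes $I^\square$ and $J^\square$ of maps with the right lifting property against sets $I$ and $J$, whose domains are small relative to $I$-cell and $J$-cell maps respectively [Ho, Hi]. It is *combinatorial* if it is also locally presentable. A *combinatorial model* of $\mathcal M$ is a combinatorial model category connected to $\mathcal M$ by a zigzag of Quillen equivalences. For example, simplicial sets are a combinatorial model of topological spaces. Does every cofibrantly generated model category have one?

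### Previous results

Raptis [Ra] claimed a positive answer under Vopěnka's principle (VP), and Rosický [Ro] asked about the set-theoretic status of the statement. Raptis and Rosický [RR] later found an error in the proof. They introduced a stronger condition, *strict smallness*, which we recall below. They also used Dugger's notion of a *small presentation* of $\mathcal M$: a left Quillen equivalence $L_S\,\mathbf{sSet}^{\mathcal A^{op}}\to\mathcal M$, where $\mathcal A$ is a small category and $S$ is a set of maps [D1, D2]. A small presentation is in particular a combinatorial model.

The best previous results known to me are those of [RR]:

* Under VP, $\mathcal M$ has a small presentation if it has a set of generating cofibrations with strictly small domains.
* In ZFC, $\mathcal M$ has a small presentation if all domains and codomains of $I$ and $J$ are presentable objects.
* There are counterexamples if smallness is deleted from the definition of cofibrant generation.

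The introduction of [RR] leaves three questions open.

1. Is there a cofibrantly generated model category without a small presentation?
2. Is there one whose system (cofibrations, trivial fibrations) is not strictly cofibrantly generated?
3. If VP fails, is there an example as in Question 1 for which this system is strictly cofibrantly generated?

### New results

All three answers are yes.

**Theorem A (ZFC).** *There is a proper, simplicial, cofibrantly generated model category $\mathcal M$ with the following properties.*

1. *Every object is small relative to all maps. There are six generating cofibrations, and their domains and codomains are $\aleph_1$-small relative to all maps.*
2. *$\operatorname{Ho}\mathcal M$ is not equivalent, even as an ordinary category, to the homotopy category of a combinatorial model category. In particular $\mathcal M$ has no combinatorial model.*
3. *The system (cofibrations, trivial fibrations) of $\mathcal M$ is not strictly cofibrantly generated.*

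Thus the conclusion claimed in [Ra] under VP is refutable in ZFC.

**Theorem B.** *If VP fails, there is a cofibrantly generated model category with no combinatorial model whose generating maps have finitely presentable domains. Hence VP is equivalent to the following statement: every cofibrantly generated model category whose generating cofibrations have strictly small domains has a combinatorial model.*

In these two examples the weak equivalences are the isomorphisms, a device taken from [Ro]. The next example is a category of chain complexes with quasi-isomorphisms.

**Theorem C.** *Suppose there is a proper class of measurable cardinals, as there is under VP. Then there is a stable cofibrantly generated model category with all objects small whose homotopy category is not well generated. It has no combinatorial model.*

I do not know whether a stable counterexample exists in ZFC. The last theorem extends the ZFC result of [RR].

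**Theorem D (ZFC).** *Let $\mathcal M$ be cofibrantly generated by $I$ and $J$. Suppose that the domains and codomains of $I$, and the domains of $J$, are strictly small relative to $I$. Then $\mathcal M$ has a small presentation. In particular, every finitely generated model category has a small presentation.*

So $\aleph_1$ cannot be lowered to $\aleph_0$ in our example, which has $J=\emptyset$. By Theorem B, removing the hypothesis on codomains from Theorem D requires VP.

### Method

The construction can be restated using Bourke's description of algebraic weak factorisation systems (awfs) by lifting operations [B]. Let $\mathbb L$ be any double category of maps, small or large. Bourke shows that the maps equipped with a coherent lifting operation against $\mathbb L$ are the right maps of an awfs exactly when free such maps exist [B, Proposition 13]. The reason is that the forgetful functor creates every colimit preserved by the functors of lifting problems [B, Lemma 12].

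Our example is built from a functor $F$. It corresponds to a large $\mathbb L$ for which the lifting problems for $X$, *taken modulo the coherence relations*, form a set $FX$. The Erdős–Rado theorem lets us arrange that $F$ preserves all chains of uncountable cofinality although it is not accessible. Preservation of chains suffices for the small object argument, whereas a combinatorial model would force accessibility.

### Conventions and quoted results

Model categories are locally small, complete and cocomplete, and have functorial factorisations. A *chain* is a diagram indexed by an ordinal. It is *long* if that ordinal has uncountable cofinality. An object $K$ is *$\lambda$-small relative to all maps* if $\operatorname{Hom}(K,-)$ preserves colimits of all chains of cofinality at least $\lambda$. This implies smallness in the sense of [Ho] and [Hi] relative to any class of maps.

The following notions are from [MRV] and [RR, §2]. A *good diagram* $D$ is indexed by a well-founded poset with a least element $\bot$, and is subject to one condition. For $p\ne\bot$, if $\{q:q<p\}$ has no greatest element, then $D(p)=\operatorname{colim}_{q<p}D(q)$. If this set has a greatest element $p^-$, the map $D(p^-)\to D(p)$ is called a *link*. The diagram is *$\lambda$-good* if each set $\{q:q\le p\}$ has size less than $\lambda$.

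An object $K$ is *strictly $\lambda$-small relative to $I$* if $\operatorname{Hom}(K,-)$ preserves colimits of $\lambda$-directed good diagrams whose links are $I$-cell maps. It is *strictly small* if this holds for some regular $\lambda$. A weak factorisation system is *strictly cofibrantly generated* if its right class is $I^\square$ for a set $I$ whose domains are strictly small relative to $I$.

We use the following results.

**(ER)** *Erdős–Rado theorem* [ER]. Let $\nu$ be an infinite cardinal. Every colouring of the two-element subsets of $(2^\nu)^+$ with at most $\nu$ colours has a homogeneous set of size $\nu^+$.

**(Fat)** *Fat small object argument* ([MRV]; in this form [RR, §2.1]). Let $I$ be a set of maps in a cocomplete category, with domains strictly $\lambda$-small relative to $I$. For every object $Z$ there is a map $\operatorname{colim}D\to Z$ in $I^\square$, where $D$ is a $\lambda$-good, $\lambda$-directed diagram, $D(\bot)$ is initial, and the links are pushouts of maps in $I$. Each map $D(\bot)\to D(p)$ has the left lifting property against $I^\square$.

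**(Loc)** [Ci, Chapter 7], [Hin]. The $\infty$-categorical localisation $\mathcal M_\infty$ of a model category is locally small and cocomplete, with homotopy category $\operatorname{Ho}\mathcal M$. Quillen adjunctions induce adjunctions, and Quillen equivalences induce equivalences. For a small category $\mathcal A$, the functor $(\mathcal M^{\mathcal A})_\infty\to\operatorname{Fun}(\mathcal A,\mathcal M_\infty)$ is an equivalence. In particular, if $\mathcal M$ is cofibrantly generated, the colimit of a projectively cofibrant diagram computes its colimit in $\mathcal M_\infty$.

**(Pres)** [D2], [Lu, A.3.7.6]. If $\mathcal N$ is combinatorial, then $\mathcal N_\infty$ is presentable. Every presentable $\infty$-category is equivalent to $(L_S\,\mathbf{sSet}^{\mathcal A^{op}})_\infty$ for some small category $\mathcal A$ and set $S$.

## 2. Objects with a lifting operation

Let $F:\mathcal B\to\mathcal D$ be any functor between locally presentable categories. Let $\operatorname{Gl}(F)$ be the comma category whose objects are triples
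$$(X,S,s),\qquad X\in\mathcal B,\quad S\in\mathcal D,\quad s:FX\to S.$$
A morphism $(X,S,s)\to(Y,T,t)$ is a pair $(f,g)$ with $gs=t\circ Ff$. Write $U:\operatorname{Gl}(F)\to\mathcal B\times\mathcal D$ for the forgetful functor.

Part (b) of the next lemma is analogous to [B, Lemma 12]. We prove it directly.

**Lemma 2.1.**

(a) *$\operatorname{Gl}(F)$ is locally small, complete and cocomplete, and its projection to $\mathcal B$ preserves colimits. The functor $U$ reflects isomorphisms and has the left adjoint*
$$\Phi(X,S)=(X,\ FX\sqcup S,\ \text{coproduct inclusion}).$$

(b) *If $F$ preserves colimits of a given shape, so does $U$.*

(c) *If $F$ preserves colimits of long chains, every object of $\operatorname{Gl}(F)$ is small relative to all maps.*

*Proof.* By definition,
$$\operatorname{Hom}\big((X,S,s),(Y,T,t)\big)=\mathcal B(X,Y)\times_{\mathcal D(FX,T)}\mathcal D(S,T).\tag{1}$$
This gives local smallness and the adjunction. If both components of a morphism are invertible, their inverses form a morphism.

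The limit of a diagram $(X_i,S_i,s_i)$ is $(\lim X_i,\lim S_i)$, with structure map $F\lim X_i\to\lim FX_i\to\lim S_i$. Its colimit is $(X,S,s)$, where $X=\operatorname{colim}X_i$ and $S$ is the pushout of
$$FX\longleftarrow\operatorname{colim}FX_i\longrightarrow\operatorname{colim}S_i.$$
Indeed, a morphism from this triple to $(Y,T,t)$ consists of a map $f:X\to Y$ and compatible maps $g_i:S_i\to T$ with $g_is_i=t\circ F(f|_{X_i})$. This is exactly a cocone. This proves (a).

If $F$ preserves the colimit of the $X_i$, the left arrow above is invertible. This proves (b).

For (c), choose an uncountable regular $\lambda$ such that $X$, $S$ and $FX$ are $\lambda$-presentable. By (b), each of the three terms on the right of (1), as a functor of $(Y,T,t)$, preserves colimits of chains of cofinality at least $\lambda$. So does their pullback. ∎

We now identify $\operatorname{Gl}(F)$ in terms of lifting operations when $\mathcal D=\mathbf{Set}$. Let $\mathcal L$ be the large category of pairs $(G,x)$ with $G\in\mathcal B$ and $x\in FG$. Its morphisms $(G,x)\to(G',x')$ are the maps $h$ with $Fh(x)=x'$. Assign to $(G,x)$ the arrow
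$$(G,\emptyset)\longrightarrow(G,1)$$
of $\mathcal B\times\mathbf{Set}$. This is functorial, so it gives a double category $\mathbb L$ of maps with no nontrivial vertical composites. A *lifting operation* on a map is a choice of filler for every lifting problem against these arrows, natural in $\mathcal L$.

**Proposition 2.2.** *The maps with a lifting operation against $\mathbb L$ are the right maps of an awfs on $\mathcal B\times\mathbf{Set}$, with factorisation*
$$(X,S)\longrightarrow\big(X,\ S\sqcup(FX\times T)\big)\longrightarrow(Y,T).$$
*Its category of algebraically fibrant objects is $\operatorname{Gl}(F)$.*

*Proof.* A lifting problem for $(X,S)\to(Y,T)$ consists of a triple $(G,x,u:G\to X)$ and an element $\tau\in T$. A filler is an element of $S$ over $\tau$. Naturality forces the filler for $(G,x,u,\tau)$ to equal the filler for $(X,Fu(x),1_X,\tau)$. Conversely, any choice depending only on $Fu(x)$ and $\tau$ is natural.

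So a lifting operation is a function $FX\times T\to S$ over $T$. The second map in the displayed factorisation is therefore the free map with a lifting operation, and [B, Proposition 13] gives the awfs. Taking $(Y,T)$ terminal gives $\operatorname{Gl}(F)$. ∎

## 3. A non-accessible functor that preserves long chains

Let $\mathbf{Gra}$ be the category of *graphs*, meaning sets with a binary relation, and relation-preserving maps. It is locally finitely presentable. Filtered colimits are computed on the set of vertices and on the set of edges.

A *loop* is an edge $(x,x)$. Call $x$ and $y$ *adjacent* if both $(x,y)$ and $(y,x)$ are edges. A *clique* is a set of vertices in which any two distinct members are adjacent. Let $K_\nu$ be the loopless clique on $\nu$ vertices. A morphism into a loopless graph is injective on every clique.

Let $\Lambda$ be the class of uncountable strong limit cardinals of cofinality $\omega$. It contains $\beth_{\alpha+\omega}$ for every $\alpha$, so it is unbounded. For $\mu\in\Lambda$, call a loopless graph *$\mu$-rich* if it contains a clique of size $\nu$ for every $\nu<\mu$. Put
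$$T_\mu=\{\mu\}\times(2^\mu)^+,$$
and define
$$FX=\begin{cases}\bigcup\{T_\mu:\mu\in\Lambda,\ X\text{ is }\mu\text{-rich}\}&\text{if }X\text{ is loopless},\\[2pt] \{*\}&\text{if }X\text{ has a loop}.\end{cases}$$
A $\mu$-rich graph has at least $\mu$ vertices, so $FX$ is a set.

Let $f:X\to Y$. If $Y$ has a loop, let $Ff$ be the unique map to $\{*\}$. Otherwise $X$ is also loopless and $f$ is injective on cliques. Then $FX\subseteq FY$, and we let $Ff$ be the inclusion. This defines a functor $F:\mathbf{Gra}\to\mathbf{Set}$.

**Proposition 3.1.** *$F$ preserves colimits of long chains.*

*Proof.* After passing to a cofinal subchain, we may assume that $X=\operatorname{colim}_{\alpha<\lambda}X_\alpha$ with $\lambda$ regular and uncountable. The transition maps are arbitrary.

Suppose $X$ has a loop. It comes from an edge at some stage, and the endpoints of that edge are identified at a later stage. So $FX_\alpha=\{*\}$ for all large $\alpha$, and the colimit is preserved.

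Suppose $X$ is loopless. Then so is every $X_\alpha$, and we must show that the inclusion $\bigcup_\alpha FX_\alpha\subseteq FX$ is an equality. So let $X$ be $\mu$-rich. We must show that some $X_\alpha$ is $\mu$-rich.

*Claim: for each $\nu<\mu$, some $X_\alpha$ contains a clique of size $\nu$.* Since $\mu$ is singular, $\lambda\neq\mu$.

If $\lambda>\mu$, then $K_\nu$ is $\lambda$-presentable. So a map $K_\nu\to X$ factors through some $X_\alpha$, where its image is a clique of size $\nu$.

If $\lambda<\mu$, we may enlarge $\nu$ so that $\lambda\le\nu<\mu$. Put $\theta=(2^\nu)^+$. As $\mu$ is a strong limit, $\theta<\mu$, so $X$ contains a clique of size $\theta$. As $\theta$ is regular and larger than $\lambda$, some $\theta$ of its vertices lie in the image of a single $X_\alpha$. Choose preimages $x_\xi\in X_\alpha$ of these vertices, for $\xi<\theta$.

For $\xi<\eta<\theta$, choose $c(\xi,\eta)\in[\alpha,\lambda)$ such that the images of $x_\xi$ and $x_\eta$ are adjacent in $X_{c(\xi,\eta)}$. This colouring uses at most $\lambda\le\nu$ colours. By (ER) it has a homogeneous set of size $\nu^+$, say of colour $\beta$. The corresponding vertices of $X_\beta$ are distinct and pairwise adjacent. This proves the claim.

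Now choose cardinals $\nu_n$, for $n<\omega$, cofinal in $\mu$. By the claim, there are stages $\alpha_n$ such that $X_{\alpha_n}$ has a clique of size $\nu_n$. Then $\beta=\sup_n\alpha_n$ is less than $\lambda$. All these cliques map injectively into $X_\beta$, so $X_\beta$ is $\mu$-rich. ∎

The functor $F$ is not accessible. Given a regular $\lambda$, take $\mu\in\Lambda$ above $\lambda$. Then $K_\mu$ is the $\lambda$-directed union of its subgraphs of size less than $\lambda$, and none of these is $\mu$-rich. Proposition 2.2 thus gives an awfs on a locally finitely presentable category whose factorisation functor preserves long chains but is not accessible.

## 4. Proof of Theorem A

Let $\mathcal M=\operatorname{Gl}(F)$ for the functor of Section 3. Give it the *trivial model structure*: the weak equivalences are the isomorphisms, and every map is both a cofibration and a fibration. Then $\operatorname{Ho}\mathcal M=\mathcal M$. This structure is proper. It is simplicial, with discrete mapping spaces, where tensors and cotensors by $K$ are copowers and powers by $\pi_0K$.

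### Part 1: cofibrant generation

Let $v$ be the graph with one vertex and no edge. Let $e$ be the graph with two vertices and one edge from the first to the second. Put
$$G_1=\Phi(v,\emptyset),\qquad G_2=\Phi(e,\emptyset),\qquad G_3=\Phi(\emptyset,1).$$
The functors $\operatorname{Hom}(G_k,-)$ send $(X,S,s)$ to the vertex set of $X$, the edge set of $X$, and $S$, respectively. They jointly reflect isomorphisms. By Lemma 2.1(b) and Proposition 3.1, they preserve colimits of long chains. Let
$$I=\{\,0\to G_k,\quad \nabla:G_k\sqcup G_k\to G_k\ :\ k=1,2,3\,\},\qquad J=\emptyset.$$

A map $f$ lifts against $0\to G_k$ exactly when $\operatorname{Hom}(G_k,f)$ is surjective. It lifts against the codiagonal exactly when $\operatorname{Hom}(G_k,f)$ is injective (compare [RR, §2.2]). Hence $I^\square$ is the class of isomorphisms, which are the trivial fibrations. Also $J^\square$ is the class of all maps, which are the fibrations.

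The domains and codomains of $I$ are finite coproducts of the $G_k$, so they are $\aleph_1$-small relative to all maps. Every object is small by Lemma 2.1(c).

### Part 2: there is no combinatorial model

Suppose that $\mathcal M$ is equivalent to the homotopy category of a combinatorial model category. By (Pres), there is a presentable $\infty$-category $\mathcal C$ with a functor $\pi:\mathcal C\to\mathcal M$ inducing an equivalence $h\mathcal C\simeq\mathcal M$.

Choose a regular $\lambda$ such that $\mathcal C$ is $\lambda$-compactly generated and the objects corresponding to $G_1,G_2,G_3$ are $\lambda$-compact. Since $\pi_0$ preserves filtered colimits of spaces, each functor $\operatorname{Hom}(G_k,\pi(-))$ preserves $\lambda$-filtered colimits. Hence so does
$$U\pi:\mathcal C\to\mathbf{Gra}\times\mathbf{Set}.$$

Up to equivalence, the $\lambda$-compact objects $A$ of $\mathcal C$ form a set. Choose $\mu\in\Lambda$ larger than $\lambda$ and larger than every $|\operatorname{Hom}(G_3,\pi A)|$. Let
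$$Z=(K_\mu,\ FK_\mu,\ \mathrm{id}).$$
Write the corresponding object of $\mathcal C$ as $\operatorname{colim}_{p\in P}A_p$, where $P$ is a $\lambda$-directed poset and each $A_p$ is $\lambda$-compact. Write $\pi A_p=(X_p,S_p,s_p)$. Then $K_\mu=\operatorname{colim}_PX_p$ and $|S_p|<\mu$.

For each vertex $\xi$ of $K_\mu$, choose an index $p_\xi$ and a preimage $x_\xi\in X_{p_\xi}$. For $\xi\ne\eta$, choose an index $p_{\xi\eta}\ge p_\xi,p_\eta$ at which the images of $x_\xi$ and $x_\eta$ are adjacent.

These indices lie in a $\lambda$-directed subset $Q\subseteq P$ with $|Q|\le2^\mu$. To obtain $Q$, adjoin an upper bound for each subset of size less than $\lambda$, and iterate $\lambda$ times. The size bound holds because we start with at most $\mu$ indices and $(2^\mu)^{<\lambda}=2^\mu$.

Let $(X_Q,S_Q,s_Q)=\pi(\operatorname{colim}_{p\in Q}A_p)$. Then $X_Q=\operatorname{colim}_QX_p$ and $S_Q=\operatorname{colim}_QS_p$. In particular,
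$$|S_Q|\le2^\mu.\tag{2}$$

There is a comparison morphism $(f,g):(X_Q,S_Q,s_Q)\to Z$. Since $X_Q$ maps to $K_\mu$, it is loopless. The images of the $x_\xi$ form a clique of size $\mu$ in $X_Q$, so $T_\mu\subseteq FX_Q$. Now $gs_Q=Ff$ is an inclusion, so $s_Q$ is injective. Therefore
$$|S_Q|\ge|T_\mu|=(2^\mu)^+,$$
which contradicts (2).

### Part 3: no generating set has strictly small domains

Suppose that $I'$ is a set of maps such that $I'^{\,\square}$ is the class of isomorphisms and the domains of $I'$ are strictly $\lambda$-small relative to $I'$. Choose a cardinal $\rho\ge\lambda$ bounding the number of vertices in the graph of every codomain of $I'$. Choose $\mu\in\Lambda$ above $\rho$, and again let $Z=(K_\mu,FK_\mu,\mathrm{id})$.

By (Fat), $Z$ is the colimit of a $\lambda$-good, $\lambda$-directed diagram $D(p)=(X_p,S_p,s_p)$ that starts at the initial object and has pushouts of maps in $I'$ as links. Write $(f_p,g_p):D(p)\to Z$ for the colimit cocone.

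The projection to $\mathbf{Gra}$ preserves colimits. By well-founded induction, each $X_p$ has at most $\rho$ vertices. It is loopless because it maps to $K_\mu$. Hence $FX_p\cap T_\mu=\emptyset$.

*The image of each $g_p$ avoids $T_\mu$.* Let $\chi:FK_\mu\to\{0,1\}$ be the characteristic function of $T_\mu$. The pairs $(f_p,0)$ form a cocone from $D$ to $(K_\mu,\{0,1\},\chi)$. The induced morphism out of $Z$ is the identity on graphs, so its second component must be $\chi$. Thus $\chi g_p=0$, as claimed.

Let $K$ be a domain of a map in $I'$. By strict smallness, every map $K\to Z$ factors through some $D(p)$. So the image of its second component avoids $T_\mu$.

Let $q:Z\to\bar Z$ be the morphism that is the identity on the graph and collapses the subset $T_\mu\subseteq FK_\mu$ to a point. By the preceding paragraph, $\operatorname{Hom}(K,q)$ is injective for every domain $K$ of $I'$.

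Let $r:Z\times_{\bar Z}Z\to Z$ be the first projection and let $\delta$ be the diagonal. Every map $u:K\to Z\times_{\bar Z}Z$ then satisfies $u=\delta ru$. Given $i:K\to L$ in $I'$ and a commutative square $ru=wi$, the map $\delta w$ is a filler, because $\delta wi=\delta ru=u$ and $r\delta w=w$.

So $r\in I'^{\,\square}$, and $r$ is an isomorphism. But its second component is not injective, since $T_\mu$ has more than one element. This contradiction completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

If VP fails, there is a proper class $\mathcal R$ of graphs such that the only morphisms between its members are identities [AR, Chapter 6]. Its members are nonempty, and their cardinalities are unbounded. The following construction modifies [AR, Example 6.12], which was used in [Ro], so that the vertex and the edge remain finitely presentable.

Define $F':\mathbf{Gra}\to\{0<1\}$ by setting $F'X=1$ exactly when some member of $\mathcal R$ maps to $X$. Give $\mathcal M'=\operatorname{Gl}(F')$ the trivial model structure. Its objects are the pairs $(X,s)$ with $F'X\le s$, and its initial object is $(\emptyset,0)$.

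The objects $G_1=\Phi(v,0)$ and $G_2=\Phi(e,0)$ represent vertices and edges. They are finitely presentable because the projection to $\mathbf{Gra}$ preserves colimits. Let $E=(\emptyset,1)$. There is one map $E\to(X,s)$ if $s=1$, and none otherwise.

Let $I$ consist of $0\to E$ together with $0\to G_k$ and $G_k\sqcup G_k\to G_k$ for $k=1,2$. Let $J=\emptyset$. A map $(X,s)\to(Y,t)$ is in $I^\square$ exactly when $X\to Y$ is invertible and $s=t$. So $I$ and $J$ generate the model structure, and all their domains are finitely presentable.

Given a regular $\lambda$, choose $R\in\mathcal R$ with at least $\lambda$ vertices. It is the $\lambda$-directed union of its induced subgraphs $R_p$ with fewer than $\lambda$ vertices. We have $F'R_p=0$, since a composite $R'\to R_p\to R$ with $R'\in\mathcal R$ would have to be the identity of $R$. Thus
$$\operatorname{colim}_p(R_p,0)=(R,1).$$
The map $E\to(R,1)$ factors through no stage. So $E$ is not $\lambda$-presentable for any $\lambda$.

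It follows that $\mathcal M'_\infty=\mathcal M'$ is not presentable. By (Loc) and (Pres), $\mathcal M'$ has no combinatorial model.

Finitely presentable objects are strictly small. So the statement in Theorem B fails when VP fails. When VP holds, it is the theorem of [RR] quoted in the introduction. ∎

## 6. Proof of Theorem C

The construction is suggested by the classical fact that a limit of countably many measurable cardinals carries an indecomposable ultrafilter; see [Go] for background.

### An additive functor

Let $k=\mathbb F_2$. For a nonprincipal $\kappa$-complete ultrafilter $\mathcal U$ on a measurable cardinal $\kappa$, define an additive endofunctor of $k$-vector spaces by
$$E_{\mathcal U}V=\operatorname{coker}\big(V\to V^\kappa/\mathcal U\big).$$
If $|V|<\kappa$, every function $\kappa\to V$ is constant on a set in $\mathcal U$, so $E_{\mathcal U}V=0$. If $|V|\ge\kappa$, an injection $\kappa\to V$ represents a nonzero element.

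*The functor $E_{\mathcal U}$ preserves colimits of $\lambda$-indexed chains for every infinite regular $\lambda\ne\kappa$.* To see this, note that every function $\kappa\to\lambda$ is bounded on a set in $\mathcal U$. This follows from completeness if $\lambda<\kappa$, and from regularity if $\lambda>\kappa$. Hence a function $\kappa\to\operatorname{colim}V_\alpha$ lifts almost everywhere to a single stage. Likewise, a function $\kappa\to V_\alpha$ that vanishes almost everywhere in the colimit does so at a single stage. So the ultrapower preserves the colimit, and therefore so does $E_{\mathcal U}$.

A *block* $b$ is a sequence $(\mathcal U_n)_{n<\omega}$ of such ultrafilters on measurable cardinals $\kappa_0<\kappa_1<\cdots$. Put $\mu_b=\sup_n\kappa_n$ and
$$H_bV=\prod_nE_{\mathcal U_n}V\Big/\bigoplus_nE_{\mathcal U_n}V.$$
Then
$$H_bV\ne0\iff|V|\ge\mu_b.\tag{3}$$

The functor $H_b$ preserves colimits of long chains. Given an uncountable regular $\lambda$, we may discard the index $n$ with $\kappa_n=\lambda$, if there is one, without changing $H_b$. The remaining functors $E_{\mathcal U_n}$ preserve colimits of $\lambda$-indexed chains, and these colimits commute with countable products, sums and cokernels.

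Define $HV=\bigoplus_bH_bV$, where $b$ ranges over all blocks. By (3), only a set of summands is nonzero for each $V$. So $H$ is a well-defined additive functor, and it preserves colimits of long chains.

### The model structure

Apply $H$ degreewise to the category $\mathbf{Ch}$ of unbounded chain complexes over $k$, and let
$$\mathcal N=\operatorname{Gl}(H:\mathbf{Ch}\to\mathbf{Ch}).$$
By Lemma 2.1, $\mathcal N$ is complete and cocomplete, and all its objects are small.

Give $\mathbf{Ch}\times\mathbf{Ch}$ the product of the projective model structures. Its generating trivial cofibrations have the form $0\to C$ with $C$ contractible. By Kan's transfer theorem [Hi, 11.3.2], $\mathcal N$ has a cofibrantly generated model structure with weak equivalences and fibrations created by $U$, provided that $U$ sends relative cell complexes on the maps $0\to\Phi C$ to weak equivalences.

Such a relative cell complex has the form $Z\to Z\oplus\Phi(C_1,C_2)$, with $C_1$ and $C_2$ contractible. Now $U\Phi(C_1,C_2)=(C_1,HC_1\oplus C_2)$ is contractible because $H$ is additive. Since $U$ preserves finite direct sums, the transfer theorem applies.

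The category $\mathcal N$ is the category of chain complexes in the additive category $\operatorname{Gl}(H:\mathbf{Vect}_k\to\mathbf{Vect}_k)$. All its objects are fibrant, and the usual path complex is a path object, as one sees after applying $U$. The loop functor is therefore a shift, which is invertible. So $\mathcal N$ is stable.

### Failure of well generation

Regard $k$ as a complex in degree zero. The objects $P=\Phi(0,k)$ and $R=\Phi(k,0)$ are cofibrant. By the derived adjunction, $\operatorname{Ho}\mathcal N(P,(V,W,s))$ is the degree-zero homology of $W$.

For a set $Y$, the coproduct of $Y$ copies of $R$ in $\operatorname{Ho}\mathcal N$ is $\Phi(k^{(Y)},0)$. Hence
$$\operatorname{Ho}\mathcal N\Big(P,\coprod_YR\Big)\cong H(k^{(Y)}),$$
compatibly with inclusions of sets.

Let $\alpha$ be an infinite cardinal. By hypothesis there is a block $b$ with $\mu_b>\alpha$. By (3), $H_b(k^{(\mu_b)})\neq0$, whereas $H_b(k^{(Y)})=0$ whenever $|Y|<\alpha$. So some map $P\to\coprod_{\mu_b}R$ factors through no subcoproduct with fewer than $\alpha$ summands.

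In a well generated triangulated category, each object $P$ has a cardinal $\alpha$ such that every map from $P$ to a coproduct factors through fewer than $\alpha$ summands [Ne, Chapter 8]. The same holds in the homotopy category of a presentable $\infty$-category: take $\alpha$ regular with $P$ $\alpha$-compact, and write the coproduct as the $\alpha$-filtered colimit of its subcoproducts of size less than $\alpha$.

So $\operatorname{Ho}\mathcal N$ is not well generated, and $\mathcal N$ has no combinatorial model. ∎

## 7. Proof of Theorem D

Throughout, strict smallness is relative to $I$. Choose a regular $\lambda$ such that all the objects in the hypothesis are strictly $\lambda$-small.

**Step 1: every cofibrant object is strictly small.** For regular $\kappa$, the strictly $\kappa$-small objects are closed under retracts. They are also closed under colimits of size less than $\kappa$, because limits of that size commute with $\kappa$-directed colimits of sets. A cofibrant object is a retract of an $I$-cell complex. So it is strictly $\kappa$-small once $\kappa\ge\lambda$ exceeds the number of cells.

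**Step 2: every object of $\mathcal M_\infty$ is $\kappa$-compact for some $\kappa$.** Let $A$ be cofibrant, and choose a cosimplicial frame $A^\bullet$ on it [Ho, Chapter 5]. Each $A^n$ is cofibrant. The functor $\operatorname{Hom}(A^\bullet,-):\mathcal M\to\mathbf{sSet}$ is right Quillen, and it computes $\operatorname{Map}(A,-)$ on fibrant objects. By Step 1, choose a regular $\kappa\ge\lambda$ such that every $A^n$ is strictly $\kappa$-small.

It suffices to test $\kappa$-compactness on diagrams indexed by $\kappa$-directed posets $Q$ [Lu, §5.3.1]. Passing to a cofinal subset, we may take $Q$ well-founded. By (Loc), such a diagram is represented by a functor $X:Q\to\mathcal M$, which we may take to have fibrant values.

Define $Y:Q\to\mathcal M$ by well-founded recursion. Put $L_q=\operatorname{colim}_{r<q}Y_r$, and factor the induced map to $X_q$ as
$$L_q\longrightarrow Y_q\longrightarrow X_q,$$
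an $I$-cell map followed by a trivial fibration. Then $Y$ has fibrant values and is weakly equivalent to $X$. It is projectively cofibrant, since lifts against objectwise trivial fibrations can be built by the same recursion. So $\operatorname{colim}Y$ is the colimit in $\mathcal M_\infty$.

Order $Q\times\{0,1\}$ lexicographically and adjoin a least element $\bot$. This poset is well-founded and $\kappa$-directed. Define a diagram on it by
$$D(\bot)=0,\qquad D(q,0)=L_q,\qquad D(q,1)=Y_q.$$
By construction, $D(q,0)$ is the colimit of $D$ over the elements below $(q,0)$. So $D$ is good, and its links are the maps $L_q\to Y_q$ together with some identities. Moreover $\operatorname{colim}D=\operatorname{colim}Y$, and $Q\times\{1\}$ is cofinal. Hence $\operatorname{Hom}(K,-)$ preserves the colimit of $Y$ for every strictly $\kappa$-small $K$.

Applying this to the domains of $J$ shows that $\operatorname{colim}Y$ is fibrant. Applying it to the $A^n$ gives
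$$\operatorname{colim}_q\operatorname{Hom}(A^\bullet,Y_q)\cong\operatorname{Hom}(A^\bullet,\operatorname{colim}Y).$$
Filtered colimits of simplicial sets are homotopy colimits. So $A$ is $\kappa$-compact in $\mathcal M_\infty$.

**Step 3: a set of objects detects equivalences.** Close the domains and codomains of $I$ under colimits of size less than $\lambda$. Let $\mathcal G$ be the class of cofibrant objects in this closure, as in [RR, §3]. It is essentially small.

Let $f$ be a map of $\mathcal M_\infty$ such that $\operatorname{Map}(A,f)$ is an equivalence for all $A\in\mathcal G$. Represent it by a fibration $f:X\to Z$ between fibrant objects. After precomposing with a trivial fibration, we may assume that $X=\operatorname{colim}D$ with $D$ as in (Fat). Each $D(p)$ is cofibrant, and it lies in $\mathcal G$ by well-founded induction.

Consider a lifting problem for $f$ against a map $K\to L$ in $I$. The map $K\to X$ factors through some $A=D(p)$. Put $B=A\sqcup_KL$. Then $B\in\mathcal G$, and it suffices to solve the induced lifting problem against the cofibration $A\to B$.

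Since $\operatorname{Map}(A,f)$ and $\operatorname{Map}(B,f)$ are equivalences, so is
$$\operatorname{Map}(B,X)\to\operatorname{Map}(A,X)\times^h_{\operatorname{Map}(A,Z)}\operatorname{Map}(B,Z).$$
For a cofibration between cofibrant objects and a fibration between fibrant objects, this condition implies the lifting property [Hi, §17.8]. So $f\in I^\square$, and $f$ is a weak equivalence.

**Step 4: $\mathcal M_\infty$ is presentable.** By Step 2, choose a regular $\kappa$ such that all objects of $\mathcal G$ are $\kappa$-compact. Let $\mathcal G'$ be their closure in $\mathcal M_\infty$ under $\kappa$-small colimits. It is essentially small and consists of $\kappa$-compact objects.

The functor $\operatorname{Ind}_\kappa(\mathcal G')\to\mathcal M_\infty$ has presentable source, is fully faithful, preserves colimits, and has a right adjoint [Lu, 5.3.5.11, 5.5.1.9, 5.5.2.9–10]. By Step 3, the right adjoint reflects equivalences. So the adjunction is an equivalence.

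**Step 5: the small presentation.** By (Pres), there is an equivalence
$$\varepsilon:(L_S\,\mathbf{sSet}^{\mathcal A^{op}})_\infty\to\mathcal M_\infty,$$
where we may take $S$ to consist of maps between projectively cofibrant objects. Let $y$ be the Yoneda embedding of $\mathcal A$, and let $\ell$ be the localisation at $S$ on the level of $\infty$-categories.

By (Loc), $\varepsilon\ell y$ is represented by a functor $\gamma:\mathcal A\to\mathcal M$. By [D1, Proposition 2.3], there is a left Quillen functor $\mathrm{Re}:\mathbf{sSet}^{\mathcal A^{op}}\to\mathcal M$, for the projective structure, with $\mathrm{Re}\circ y$ weakly equivalent to $\gamma$.

The derived functor of $\mathrm{Re}$ and the functor $\varepsilon\ell$ preserve colimits and agree on $\mathcal A$. So they are equivalent [Lu, 5.1.5.6]. In particular, $\mathrm{Re}$ sends $S$ to weak equivalences, and so it is left Quillen on $L_S\,\mathbf{sSet}^{\mathcal A^{op}}$. Its derived functor there is $\varepsilon$. Hence it is a Quillen equivalence.

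**The finitely generated case.** In a finitely generated model category [Ho, 2.1.17], the domains and codomains of $I$ and $J$ are $\aleph_0$-small relative to $I$-cell maps. Every such object is strictly $\aleph_0$-small, by the proof of the last proposition of [RR, §2.2]. So the hypothesis of the theorem holds. ∎
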